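\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avgiint}{\fint\!\!\!\fint}

\begin{document}
\title[Spatial mollification for parabolic multi-phase problems]{Energy estimates for parabolic multi-phase problems via spatial mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B45; Secondary 35K65, 35K55, 35D30}
\keywords{Parabolic multi-phase problems, parabolic systems, energy estimates, mollification}

\begin{abstract}
We give a short, self-contained proof of the Caccioppoli inequality of Kim, Oh and Sen for parabolic multi-phase systems in the natural energy class. The system is mollified in space only, and one pointwise inequality justifies the passage to the limit. No Lipschitz truncation, no regularization or cutoff in time, and no theory of generalized Orlicz spaces is needed. The proof also covers every $p>1$ and coefficients that are merely measurable in time.
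\end{abstract}
\maketitle

\section{\bf Introduction}

This paper gives an elementary proof of the energy estimate for parabolic multi-phase systems modelled on
\begin{align*}
&u_t-\dv\big(|\nabla u|^{p-2}\nabla u+a(z)|\nabla u|^{q-2}\nabla u+b(z)|\nabla u|^{s-2}\nabla u\big)\\
&\qquad=-\dv\big(|F|^{p-2}F+a(z)|F|^{q-2}F+b(z)|F|^{s-2}F\big)\quad\text{in }\Omega_T.
\end{align*}
Here $\Omega\subset\mr^n$, $n\ge2$, is bounded and open, $\Omega_T=\Omega\times(0,T)$, $z=(x,t)$ and $1<p<q<s<\infty$.

Formally, the estimate comes from testing the system with a cutoff function times $u$. The usual justification by Steklov averages breaks down here, since averaging in time need not preserve the integrability of $a|\nabla u|^q+b|\nabla u|^s$. Kim, Oh and Sen \cite{KOS} overcame this by a parabolic Lipschitz truncation. We show that an ordinary convolution in $x$ is enough.

Let
\[
H(z,\kappa)=\kappa^p+a(z)\kappa^q+b(z)\kappa^s\qquad(z\in\Omega_T,\ \kappa\ge0).
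\]
We study the system
\begin{equation}\label{eq:main}
u_t-\dv\mathcal A(z,u,\nabla u)=-\dv\mathcal B(z,F)\quad\text{in }\Omega_T,
\end{equation}
where $\mathcal A:\Omega_T\times\mr^N\times\mr^{Nn}\to\mr^{Nn}$ and $\mathcal B:\Omega_T\times\mr^{Nn}\to\mr^{Nn}$ are Carath\'eodory functions. With constants $0<\nu\le L$, they are required to satisfy
\begin{equation}\label{eq:growth}
\begin{gathered}
\mathcal A(z,v,\xi)\cdot\xi\ge\nu H(z,|\xi|),\\
|\mathcal A(z,v,\xi)||\xi|\le LH(z,|\xi|),\qquad|\mathcal B(z,\xi)||\xi|\le LH(z,|\xi|)
\end{gathered}
\end{equation}
for all $z$, $v$ and $\xi$. The datum $F:\Omega_T\to\mr^{Nn}$ is measurable with $H(\cdot,|F|)\in L^1(\Omega_T)$. The coefficients $a,b$ are nonnegative, bounded and measurable, and for some $\alpha,\beta\in(0,1]$,
\begin{equation}\label{eq:holder}
|a(x,t)-a(y,t)|\le[a]_\alpha|x-y|^\alpha,\qquad|b(x,t)-b(y,t)|\le[b]_\beta|x-y|^\beta
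\end{equation}
for all $x,y\in\Omega$ and $t\in(0,T)$. The exponents obey the gap bounds
\begin{equation}\label{eq:gap}
q\le p+\frac{2\alpha}{n+2},\qquad s\le p+\frac{2\beta}{n+2}.
\end{equation}

\begin{definition}\label{def:weak}
We call $u\in C(0,T;L^2(\Omega,\mr^N))\cap L^1(0,T;W^{1,1}(\Omega,\mr^N))$ a weak solution to \eqref{eq:main} if $H(\cdot,|u|)+H(\cdot,|\nabla u|)\in L^1(\Omega_T)$ and
\begin{equation}\label{eq:weak}
\iint_{\Omega_T}\big[-u\cdot\varphi_t+(\mathcal A(z,u,\nabla u)-\mathcal B(z,F))\cdot\nabla\varphi\big]\,dz=0
\end{equation}
for all $\varphi\in C_0^\infty(\Omega_T,\mr^N)$.
\end{definition}

Double phase energies go back to Zhikov's work on homogenization and the Lavrentiev phenomenon \cite{Zh86,Zh95}. For the elliptic regularity theory we refer to \cite{ELM,CM}, and to \cite{DO} for several phases. In the parabolic case, energy estimates were derived by Kim, Kinnunen and Moring \cite{KKM} for two phases, assuming $|\nabla u|\in L^q(\Omega_T)$, and by Kim and Oh \cite{KO} for three phases, assuming $|\nabla u|\in L^s(\Omega_T)$. These extra assumptions were removed by Lipschitz truncation in \cite{KKS} and \cite{KOS}, respectively. The construction in \cite{KOS} involves four kinds of intrinsic cylinders and a covering argument with sixteen cases.

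The simplest earlier route known to us is due to H\"ast\"o and Ok \cite[Section 4]{HO}, who treat homogeneous systems with generalized Orlicz growth. They mollify in space and time together, which uses regularity of the growth function in both variables. To pass to the limit, they adapt a convergence theorem for mollifiers in generalized Orlicz spaces \cite[Theorem 4.4.7]{HH}, and they need it for both the growth function and its conjugate. Kim, Kim and Oh \cite{KKO} use the same mollifier to exclude the Lavrentiev phenomenon. Sen and Siltakoski \cite{SS} combine spatial mollification with slanted Steklov averages, under a monotonicity condition in time. Closest to our method is the work of Bul\'\i\v cek, Gwiazda and Skrzeczkowski \cite{BGS} on scalar equations in Musielak--Orlicz spaces. They observed that mollifying a solution in space already produces a time derivative, and they deduced a local energy equality by means of truncations of the solution.

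To state the result, we write
\[
\ell_\tau(t_0)=(t_0-\tau,t_0+\tau),\qquad U_{r,\tau}(z_0)=B_r(x_0)\times\ell_\tau(t_0)
\]
for $z_0=(x_0,t_0)$, and we let $(u)_U$ be the mean value of $u$ over $U$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:growth}--\eqref{eq:gap}, and let $u$ be a weak solution to \eqref{eq:main}. Suppose that $U_2:=U_{R_2,S_2}(z_0)\subset\Omega_T$, and put $U_1:=U_{R_1,S_1}(z_0)$, where $R_1\in[R_2/2,R_2)$ and $S_1\in[S_2/4,S_2)$. Then
\begin{align*}
&\sup_{t\in\ell_{S_1}(t_0)}\fint_{B_{R_1}(x_0)}\frac{|u-(u)_{U_1}|^2}{S_1}\,dx+\avgiint_{U_1}H(z,|\nabla u|)\,dz\\
&\qquad\le c\avgiint_{U_2}\left[H\left(z,\frac{|u-(u)_{U_2}|}{R_2-R_1}\right)+\frac{|u-(u)_{U_2}|^2}{S_2-S_1}+H(z,|F|)\right]dz,
\end{align*}
with $c=c(n,p,q,s,\nu,L)$.
\end{theorem}

\begin{remark}
The main theorem of \cite{KOS} is the special case in which $p\ge2$, $a\in C^{\alpha,\alpha/2}(\Omega_T)$ and $b\in C^{\beta,\beta/2}(\Omega_T)$. Equality is allowed in \eqref{eq:gap}.
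\end{remark}

\begin{remark}
We take the idea of mollifying only in space from \cite{BGS}. Freezing the coefficient at its infimum and applying Jensen's inequality is the classical argument of \cite{Zh95,ELM}. Bounding the mollified gradient by a norm of $u$ on time slices also appears in \cite{KKO}. The simplification here comes from applying these ideas directly to the \emph{product} of the mollified flux and the mollified gradient. This product has a pointwise majorant that converges in $L^1$. Hence neither factor has to be shown to converge in the energy space or its dual, and the solution need not be truncated. Apart from elementary facts about mollifiers and Lebesgue integration, the proof quotes nothing.
\end{remark}

Section \ref{sec:moll} contains the pointwise estimate. In Section \ref{sec:proof} we turn it into an energy identity and deduce Theorem \ref{thm:main}.

\section{\bf Spatial mollification and a pointwise estimate}\label{sec:moll}

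\subsection{\bf Notation and basic facts}
Set $h(z,\kappa)=\kappa^{p-1}+a(z)\kappa^{q-1}+b(z)\kappa^{s-1}$. This function increases in $\kappa$ and $H(z,\kappa)=\kappa h(z,\kappa)$, so
\begin{equation}\label{eq:elem}
h(z,\kappa)\lambda\le H(z,\max\{\kappa,\lambda\})\le H(z,\kappa)+H(z,\lambda)\qquad(\kappa,\lambda\ge0).
\end{equation}
By \eqref{eq:growth}, and by continuity at $\xi=0$, both $|\mathcal A(z,v,\xi)|$ and $|\mathcal B(z,\xi)|$ are at most $Lh(z,|\xi|)$ for a.e.\ $z$.

Fix a weak solution $u$ and a vector $k\in\mr^N$, and define
\begin{gather*}
w=u-k,\qquad G=\mathcal A(z,u,\nabla u)-\mathcal B(z,F),\\
f=|w|+|\nabla u|+|F|,\qquad\Phi(z)=H(z,f(z)).
\end{gather*}
Since $a$, $b$ and $\Omega_T$ are bounded, Definition \ref{def:weak} and the assumption on $F$ give $\Phi\in L^1(\Omega_T)$. Moreover $|G|\le2Lh(z,f)$, so \eqref{eq:elem} yields
\begin{equation}\label{eq:G}
|G(z)|\lambda\le2L\big(\Phi(z)+H(z,\lambda)\big)\quad\text{for a.e.\ $z$ and all }\lambda\ge0.
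\end{equation}
Taking $\lambda=1$ shows that $G\in L^1(\Omega_T)$.

Fix also a compact set $K\subset\Omega$ and times $0<t_1<t_2<T$. Choose $0\le\rho\in C_0^\infty(B_1(0))$ with $\int\rho\,dx=1$. For $0<\eps<\min\{1,\operatorname{dist}(K,\partial\Omega)\}$, let $\rho_\eps(x)=\eps^{-n}\rho(x/\eps)$ and
\[
g_\eps(x,t)=\int_{B_\eps(x)}\rho_\eps(x-y)g(y,t)\,dy.
\]
If $g\in L^1(\Omega_T)$, then $g_\eps\to g$ in $L^1(K\times(t_1,t_2))$ as $\eps\to0$.

\subsection{\bf The pointwise estimate}
The hypotheses \eqref{eq:holder} and \eqref{eq:gap} are used only in the next lemma.

\begin{lemma}\label{lem:key}
There is a constant $C$, independent of $\eps$, such that
\[
|G_\eps|\big(|w_\eps|+|\nabla w_\eps|\big)\le C\Phi_\eps\quad\text{a.e.\ in }K\times(t_1,t_2).
\]
\end{lemma}

\begin{proof}
Let $M=\max_{t\in[t_1,t_2]}\|w(\cdot,t)\|_{L^2(\Omega)}$. Below, $C$ may depend on $M$ and on the structural data. We work on a fixed time slice, for a.e.\ $t\in(t_1,t_2)$, and omit $t$ from the notation.

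Fix $x\in K$ and put $\lambda=|w_\eps(x)|+|\nabla w_\eps(x)|$. The gradient may be placed either on $w$ or on the kernel. The first choice gives $\lambda\le f_\eps(x)$. The second, with the Cauchy--Schwarz inequality, gives
\begin{equation}\label{eq:lambda}
\lambda\le M\big(\|\rho_\eps\|_{L^2}+\|\nabla\rho_\eps\|_{L^2}\big)\le C\eps^{-\frac{n+2}{2}}.
\end{equation}
Hence $\eps^\alpha\lambda^{q-p}\le C$ by \eqref{eq:gap}. With $a^-=\inf_{B_\eps(x)}a$, it follows from \eqref{eq:holder} that
\[
a(y)\lambda^q\le a^-\lambda^q+[a]_\alpha(2\eps)^\alpha\lambda^q\le a^-\lambda^q+C\lambda^p\qquad\text{for }y\in B_\eps(x).
\]
Since $\lambda\le f_\eps(x)$, Jensen's inequality gives
\[
\lambda^p\le(f^p)_\eps(x)\le\Phi_\eps(x),\qquad a^-\lambda^q\le(af^q)_\eps(x)\le\Phi_\eps(x).
\]
The term $b(y)\lambda^s$ is handled in the same way, with $(b,s,\beta)$ in place of $(a,q,\alpha)$. Thus $H(y,\lambda)\le C\Phi_\eps(x)$ for all $y\in B_\eps(x)$, and \eqref{eq:G} gives
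\[
|G_\eps(x)|\lambda\le2L\int_{B_\eps(x)}\rho_\eps(x-y)\big(\Phi(y)+H(y,\lambda)\big)\,dy\le C\Phi_\eps(x).\qedhere
\]
\end{proof}

\section{\bf Energy identity and proof of the main theorem}\label{sec:proof}

\subsection{\bf Energy identity}
The next statement is an equality, so the constant of Lemma \ref{lem:key} does not enter the final estimate.

\begin{lemma}\label{lem:identity}
For every $\phi\in C_0^1(\Omega)$ and all $0<t_1<t_2<T$,
\begin{equation}\label{eq:identity}
\frac12\int_\Omega\phi|w(x,t)|^2\,dx\,\bigg|_{t=t_1}^{t=t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega G\cdot\nabla(\phi w)\,dx\,dt=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\operatorname{supp}\phi$ and $x\in K$. The identity \eqref{eq:weak} is unchanged if its first term is written with $w$ in place of $u$. Test it with $\varphi(y,t)=\rho_\eps(x-y)\zeta(t)$, where $\zeta\in C_0^\infty((0,T),\mr^N)$. This shows that
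\[
\partial_tw_\eps(x,\cdot)=\dv G_\eps(x,\cdot)
\]
in the sense of distributions on $(0,T)$. The right-hand side is bounded by the integrable function $c(n,\eps)\|G(\cdot,t)\|_{L^1(\Omega)}$. The function $w_\eps(x,\cdot)$ is continuous, and therefore it is absolutely continuous on $[t_1,t_2]$. Also, $w_\eps$ is bounded on $K\times[t_1,t_2]$. We may thus multiply by $\phi w_\eps$, integrate over $K\times(t_1,t_2)$ and integrate by parts in $x$. The result is
\begin{equation}\label{eq:approx}
\frac12\int_K\phi|w_\eps(x,t)|^2\,dx\,\bigg|_{t=t_1}^{t=t_2}+\int_{t_1}^{t_2}\!\!\int_KG_\eps\cdot\nabla(\phi w_\eps)\,dx\,dt=0.
\end{equation}

As $\eps\to0$, we have $w_\eps(\cdot,t_i)\to w(\cdot,t_i)$ in $L^2(K)$ for $i=1,2$. Furthermore, $G_\eps$, $w_\eps$, $\nabla w_\eps$ and $\Phi_\eps$ converge to $G$, $w$, $\nabla w$ and $\Phi$ in $L^1(K\times(t_1,t_2))$. Along a suitable sequence $\eps\to0$, they converge almost everywhere and the functions $\Phi_\eps$ have a common integrable majorant; see \cite[Theorem 4.9]{Br}. By Lemma \ref{lem:key},
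\[
|G_\eps\cdot\nabla(\phi w_\eps)|\le C\|\phi\|_{C^1}\Phi_\eps.
\]
Dominated convergence now turns \eqref{eq:approx} into \eqref{eq:identity}.
\end{proof}

\subsection{\bf Proof of Theorem \ref{thm:main}}
All balls are centred at $x_0$. Take $k=(u)_{U_2}$ and put $\mu=|w|/(R_2-R_1)$. Choose $\eta\in C_0^\infty(B_{R_2})$ with $0\le\eta\le1$, $\eta=1$ on $B_{R_1}$ and $|\nabla\eta|\le2/(R_2-R_1)$. By \eqref{eq:growth},
\begin{align*}
G\cdot\nabla(\eta^sw)&\ge\nu\eta^sH(z,|\nabla u|)-L\eta^sh(z,|F|)|\nabla u|\\
&\quad-2sL\eta^{s-1}\big(h(z,|\nabla u|)+h(z,|F|)\big)\mu.
\end{align*}
For $r\in\{p,q,s\}$ we have $(s-1)\frac r{r-1}\ge s$. Young's inequality, applied in each phase, therefore gives for every $\delta>0$
\begin{align*}
\eta^sh(z,|F|)|\nabla u|&\le\delta\eta^sH(z,|\nabla u|)+c_\delta H(z,|F|),\\
\eta^{s-1}h(z,|\nabla u|)\mu&\le\delta\eta^sH(z,|\nabla u|)+c_\delta H(z,\mu),
\end{align*}
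where $c_\delta=c(p,q,s,\delta)$. We estimate $h(z,|F|)\mu$ by \eqref{eq:elem} and take $\delta=\nu/(2L+4sL)$. This leads to
\[
G\cdot\nabla(\eta^sw)\ge\frac\nu2\eta^sH(z,|\nabla u|)-c\big(H(z,\mu)+H(z,|F|)\big)
\]
with $c=c(p,q,s,\nu,L)$.

Insert this into Lemma \ref{lem:identity} with $\phi=\eta^s$, $t_1\in(t_0-S_2,t_0-S_1)$ and $t_2\in\ell_{S_1}(t_0)$. We obtain
\begin{align*}
&\int_{B_{R_1}}|w(x,t_2)|^2\,dx+\nu\int_{t_0-S_1}^{t_2}\int_{B_{R_1}}H(z,|\nabla u|)\,dx\,dt\\
&\qquad\le\int_{B_{R_2}}|w(x,t_1)|^2\,dx+c\iint_{U_2}\big(H(z,\mu)+H(z,|F|)\big)\,dz.
\end{align*}
Average over $t_1\in(t_0-S_2,t_0-S_1)$, and then take the supremum over $t_2$ in each term on the left separately. With $E=\sup_{t\in\ell_{S_1}(t_0)}\int_{B_{R_1}}|w(x,t)|^2\,dx$, this gives
\begin{equation}\label{eq:final}
E+\iint_{U_1}H(z,|\nabla u|)\,dz\le c\iint_{U_2}\left[H(z,\mu)+\frac{|w|^2}{S_2-S_1}+H(z,|F|)\right]dz.
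\end{equation}
Finally, $u-(u)_{U_1}=w-(w)_{U_1}$, and $|B_{R_1}||(w)_{U_1}|^2\le E$ by Jensen's inequality. Hence
\[
\sup_{t\in\ell_{S_1}(t_0)}\int_{B_{R_1}}|u-(u)_{U_1}|^2\,dx\le4E.
\]
The theorem follows on dividing \eqref{eq:final} by $|U_1|=2S_1|B_{R_1}|\ge2^{-n-2}|U_2|$. \qed

\begin{remark}
The phases are never compared with one another, so the proof works for any finite number of them. Also, suppose that $u\in L^\infty(0,T;L^\sigma(\Omega,\mr^N))$ with $2\le\sigma\le\infty$. Then H\"older's inequality improves \eqref{eq:lambda} to $\lambda\le C\eps^{-1-n/\sigma}$. Theorem \ref{thm:main} therefore holds for such solutions when $q\le p+\alpha/(1+n/\sigma)$ and $s\le p+\beta/(1+n/\sigma)$. For coefficients that are H\"older continuous in time as well, space-time mollification reaches the range $q\le p+p\alpha/(n+2)$; see \cite{HO,KKO}. For $p>2$ that range is wider than \eqref{eq:gap}, and we do not treat it here.
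\end{remark}

\begin{thebibliography}{99}

\bibitem{Br}
H.~Brezis.
\newblock {\em Functional analysis, Sobolev spaces and partial differential equations}.
\newblock Universitext. Springer, New York, 2011.

\bibitem{BGS}
M.~Bul\'\i\v cek, P.~Gwiazda, and J.~Skrzeczkowski.
\newblock Parabolic equations in Musielak--Orlicz spaces with discontinuous in time $N$-function.
\newblock {\em J. Differential Equations}, 290:17--56, 2021.

\bibitem{CM}
M.~Colombo and G.~Mingione.
\newblock Regularity for double phase variational problems.
\newblock {\em Arch. Ration. Mech. Anal.}, 215(2):443--496, 2015.

\bibitem{DO}
C.~De~Filippis and J.~Oh.
\newblock Regularity for multi-phase variational problems.
\newblock {\em J. Differential Equations}, 267(3):1631--1670, 2019.

\bibitem{ELM}
L.~Esposito, F.~Leonetti, and G.~Mingione.
\newblock Sharp regularity for functionals with $(p,q)$ growth.
\newblock {\em J. Differential Equations}, 204(1):5--55, 2004.

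\bibitem{HH}
P.~Harjulehto and P.~H\"ast\"o.
\newblock {\em Orlicz spaces and generalized Orlicz spaces}, volume 2236 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Cham, 2019.

\bibitem{HO}
P.~H\"ast\"o and J.~Ok.
\newblock Higher integrability for parabolic PDEs with generalized Orlicz growth.
\newblock arXiv:2511.19758, 2025.

\bibitem{KKO}
B.~Kim, Y.~Kim, and J.~Oh.
\newblock Absence of the Lavrentiev phenomenon for parabolic double phase problems.
\newblock arXiv:2603.14235, 2026.

\bibitem{KO}
B.~Kim and J.~Oh.
\newblock Higher integrability for weak solutions to parabolic multi-phase equations.
\newblock {\em J. Differential Equations}, 409:223--298, 2024.

\bibitem{KOS}
B.~Kim, J.~Oh, and A.~Sen.
\newblock Parabolic Lipschitz truncation for multi-phase problems: the degenerate case.
\newblock {\em Adv. Calc. Var.}, 2025. doi:10.1515/acv-2025-0003; arXiv:2501.00183.

\bibitem{KKM}
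W.~Kim, J.~Kinnunen, and K.~Moring.
\newblock Gradient higher integrability for degenerate parabolic double-phase systems.
\newblock {\em Arch. Ration. Mech. Anal.}, 247(5):Paper No. 79, 2023.

\bibitem{KKS}
W.~Kim, J.~Kinnunen, and L.~S\"arki\"o.
\newblock Lipschitz truncation method for parabolic double-phase systems and applications.
\newblock {\em J. Funct. Anal.}, 288, 2025. arXiv:2304.09776.

\bibitem{SS}
A.~Sen and J.~Siltakoski.
\newblock Higher integrability for parabolic double phase equations with an improved gap bound.
\newblock arXiv:2606.10590, 2026.

\bibitem{Zh86}
V.~V. Zhikov.
\newblock Averaging of functionals of the calculus of variations and elasticity theory.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 50(4):675--710, 1986.

\bibitem{Zh95}
V.~V. Zhikov.
\newblock On Lavrentiev's phenomenon.
\newblock {\em Russian J. Math. Phys.}, 3(2):249--269, 1995.

\end{thebibliography}
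\end{document}
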